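# Universal quantum Hall staircase and Laughlin plateaux of holes next to the Mott lobes of lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on narrow cylinders indicate that holes in a bosonic Mott insulator form fractional quantum Hall states with reversed Hall response. We study these states analytically in the two-dimensional Bose-Hubbard model, in the thermodynamic limit, at large but finite $U/t$ and without an occupation cutoff. As the flux $\phi$ tends to zero, the rescaled equation of state on both sides of every Mott lobe converges to one function, that of lowest-Landau-level bosons with contact repulsion. Particle-hole symmetry thus becomes exact at finite $U$, at all filling factors. Next to the lobe of density $n$ we find plateaux at $n\pm\phi/4\pi$, of width of order $t\phi/\ln(1/\phi)$, which are flat up to a relative error $\phi^a$. Their Středa conductance at fixed chemical potential tends to $\pm e^2/2h$.

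## I. Introduction

Interacting bosons in an artificial magnetic field offer a route to topological order in quantum simulators. Numerical work predicts many fractional quantum Hall states at low lattice filling [1,2], and a two-atom Laughlin state has been identified through its density response to the flux [3]. Similar states were proposed for carriers doped into a Mott insulator [4,5], where Huber and Lindner predicted a reversed Hall conductivity [6]. Boesl, Dilip, Pollmann and Knap [7] found an approximately particle-hole symmetric staircase below the first lobe, including a Laughlin state of holes. Their evidence comes from cylinders of circumference at most twelve, and the underlying symmetry is exact only at $U=\infty$.

The closest rigorous results concern the continuum. The lowest-Landau-level contact Hamiltonian has been derived from short-range potentials, with errors that depend on the particle number [8,9]. The logarithmic coupling of the dilute two-dimensional Bose gas is established at zero field [10]. Recently, uniform spectral gaps were obtained for the fermionic [11,12] and bosonic [13] Laughlin parent Hamiltonians, and the fermionic gap was shown to survive weak potentials [14]. These works do not treat a lattice model or a fluctuating Mott background.

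In this work we derive the hole staircase from the Bose-Hubbard Hamiltonian at small flux. We determine its position and energy scale, prove that it contains a Laughlin plateau, and compute the Hall response of that plateau. Section II introduces the model and states the results, Sec. III contains the proofs, and Sec. IV gives an outlook.

## II. Model and Phase Diagram

On an $L\times L$ box $\Lambda\subset\mathbb Z^2$ with open boundaries, let

$$H=-t\sum_{\langle x,y\rangle}\big(e^{i\phi\,x\wedge y/2}a_x^\dagger a_y+\text{h.c.}\big)+\frac U2\sum_x n_x(n_x-1)-\mu\sum_x n_x .\tag{1}$$

The flux density is $n_\phi=\phi/2\pi>0$. We always take $L\to\infty$ first. The ground-state energy per site, $e(\mu,\phi)$, is concave in $\mu$. Any limit point $n_b$ of the ground-state density lies between the one-sided derivatives of $-e$.

Our reference system is the lowest Landau level (LLL) of the plane. Its coherent states obey $|\langle z|z'\rangle|=e^{-|z-z'|^2/2}$, and $b(z)$ annihilates a boson in $|z\rangle$. Integrals use $d^2z/\pi$, so that the measure $|\Omega|$ of a region counts flux quanta. Define

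$$V=\int b^\dagger(z)^2b(z)^2=\sum_{i<j}\mathcal P_{ij},\qquad N_\Omega=\int_\Omega b^\dagger b,\qquad F_\Omega(s)=\inf\operatorname{spec}(V-sN_\Omega).$$

Here $\mathcal P_{ij}$ projects onto relative angular momentum zero. Let $f(s)=\lim F_\Omega(s)/|\Omega|$ along growing squares. The existence of this limit is proved below.

We write $\sigma=-$ for holes and $\sigma=+$ for particles, and call both *carriers*.

**Theorem 1 (universal staircase).** *Fix $n\ge1$ and $\sigma=\pm$, or $n=0$ and $\sigma=+$. Let $t/U>0$ be below a threshold depending only on $n$. There are constants $t_*,\mu_*$ as in Table I and a function $e_n(\phi)$ with the following property. Put*

$$g=\frac{2t_*\phi}{\ln(1/\phi)},\qquad \mu=\mu_*+\sigma\,(t_*\phi+gs).\tag{2}$$

*Then, for every $s\ge0$,*

$$\lim_{\phi\to0}\frac{e(\mu,\phi)-e_n(\phi)+\mu n}{g\,n_\phi}=f(s).\tag{3}$$

*Hence the filling $\nu=\sigma(n_b-n)/n_\phi$ tends to $-f'(s)$ wherever this derivative exists.*

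**Theorem 2 (Laughlin plateaux).** *There are absolute constants $s_1,a>0$ such that $f(s)=-s/2$ on $[0,s_1]$. In the setting of Theorem 1, for small $\phi$ and $0<s<s_1$,*

$$\Big|n_b-n-\sigma\frac{n_\phi}2\Big|\le\frac{C\phi^{1+a}}{\min(s,\,s_1-s)} .\tag{4}$$

| Carrier | $t_*$ | $\mu_*$ | Plateau density | Hall conductance |
|---|---|---|---|---|
| hole | $nt$ | $U(n-1)+4nt$ | $n-n_\phi/2$ | $-e^2/2h$ |
| particle | $(n+1)t$ | $Un-4(n+1)t$ | $n+n_\phi/2$ | $+e^2/2h$ |

*Table I. The two sides of the $n$th lobe. The entries for $t_*$ and $\mu_*$ hold up to $O(t^2/U)$. The last two columns hold asymptotically as $\phi\to0$.*

The function $f$ does not depend on $n$, $\sigma$ or $U/t$. This bears on a question raised in Ref. [7], where the Moore-Read state of holes was left open because two holes cannot share a site below the first lobe. By Theorem 1, that constraint is no obstacle to a plateau. An asymptotic plateau of width of order $g$ occurs at filling $\nu$ exactly when $f$ has a linear piece of slope $-\nu$. The plateaux at hole filling $1$ and $2$ therefore exist if and only if they exist in the continuum model studied in Ref. [15].

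Theorem 2 uses one recent external input, an operator inequality of Seidel and Tang [13], quoted as Eq. (22). Theorem 1 does not use it.

## III. Characterization of the Quantum Hall Phases

Constants $c,C>0$ never depend on $\phi$ or $L$. For a one-body operator $h$ we write $\hat h=\sum_i h_i$.

### A. Dressed holes and particles

We first remove the Mott background. Let $(T_r\psi)(x)=e^{i\phi\,x\wedge r/2}\psi(x+r)$. For hard-core bosons with occupations $\nu_x$, let $W=\sum_{x\ne y}e^{-|x-y|/2}\nu_x\nu_y$.

**Proposition 3.** *There are $\varepsilon=O(\sqrt{t/U})$ and real, $\phi$-independent amplitudes $\tau(r)$, invariant under rotation by $\pi/2$, with*

$$|\tau(r)/t_*+1_{|r|=1}|\le\varepsilon e^{-|r|/2},\qquad\sum_r\tau(r)|r|^2=-4t_*,$$

*such that the following holds. Define*

$$h=\sum_{r\ne0}\tau(r)(T_r-1)-t_*\phi,\qquad H_\pm=\hat h\pm(\varepsilon t_*W+C\phi^2N)-gsN .\tag{5}$$

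*Up to $O(L)$, the ground-state energy of $H-L^2(e_n-\mu n)$ lies between those of $H_-$ and $H_+$ for hard-core bosons in $\Lambda$.*

The proof is a local block diagonalization in the spirit of Refs. [16–18]. As with the generators of Ref. [19], only the vacuum and one-carrier sectors are decoupled.

*Proof.* Set $U=2$, $m_x=n_x-n$ and $\mu_0=2n-1$. Up to a constant, $H=H_0+Z-(\mu-\mu_0)\sum_xm_x$, where $H_0=\sum_xm_x^2$ and $Z$ is the hopping. Write $|m|=\sum_x|m_x|$.

*Norms.* An interaction $\Phi$ assigns a number-conserving matrix $\Phi_X$ to each finite connected set $X$. It depends holomorphically on the directed hopping amplitudes inside $X$, in the polydisc of radius $2t$. Absolute values of entries and coefficients mean suprema over this polydisc.

Let $\|\Phi_X\|$ be the least constant such that, for every configuration $m$, the absolute sums of row $m$ and of column $m$ are at most $\|\Phi_X\|(1+|m|)$. Put

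$$\|\Phi\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa|X|}\|\Phi_X\|,$$

and let $\|\Phi\|'_\kappa$ carry an additional weight $|X|^2$. Then $\|Z\|_2\le Ct$. Commutators of overlapping terms are assigned to the union of their sets.

*Off-diagonal part.* Call $\Phi_X$ *normal* if it commutes with the projection onto $|m|\le1$. Let $d_m^\dagger=\bigotimes_{x:m_x\neq0}|m_x\rangle\langle0|$. By a *monomial* we mean one of the following number-conserving operators, or its transpose:

- $d_m^\dagger$ with $m\neq0$;
- $d_m^\dagger d_{m'}$ with $|m'|=1$ and $|m|\ge3$.

Each monomial $M$ is a partial permutation matrix. It obeys $[H_0,M]=\omega_MM$ with $|\omega_M|\ge\max\{2,(|m|+|m'|)/2\}$, where $m'=0$ in the first case.

There is a unique combination $\Phi_X^o$ of monomials such that $\Phi_X-\Phi_X^o$ is normal. To find it, read the coefficients of $d_m^\dagger$ from the vacuum column and subtract these terms. Then read the coefficients of $d_m^\dagger d_{m'}$ from the columns with $|m'|=1$, and treat the rows likewise.

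Define $[\,\cdot\,]_\kappa$ like $\|\cdot\|_\kappa$, with the absolute sum of monomial coefficients in place of $\|\Phi_X\|$. Counting columns gives $[\Phi^o]_{\kappa-\delta}\le C\delta^{-1}\|\Phi\|_\kappa$. If $S$ is a combination of monomials and $B=[H_0,S]$, then

$$\|[\Phi,S]\|_{\kappa-\delta}\le C\delta^{-1}\|\Phi\|_\kappa[B]_\kappa,\qquad \big[[D,S]^o\big]_\kappa\le C\|D\|'_\kappa[B]_\kappa .\tag{6}$$

The first bound is the usual count of overlapping sets. A monomial changes $|m|$ by at most $2|\omega_M|$, and the denominator $\omega_M$ in $S$ absorbs this.

For the second bound, note that $[D_Y,M]$ vanishes unless $Y$ meets the support of $M$, and that it acts outside $Y$ as $M$ does. Coefficients therefore arise only from the vacuum column, the at most $2|Y|$ one-excitation columns in $Y$, and at most one column outside $Y$. The same holds for rows. Each such column has sum at most $C\|D_Y\|$ times one plus the number of excitations of $M$ in $Y$. The sum over $Y$ thus costs only $C|\omega_M|$, which the denominator cancels.

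*Iteration.* Consider $H_0+D+Z$ with $D$ normal and $\|D\|'_\kappa$ small. By the second bound in (6), a Neumann series solves $B+(Z+[D,S])^o=0$, with $[B]\le2[Z^o]$. Conjugation with $e^S$ produces $H_0+D'+Z'$, where $D'=D+Z+B+[D,S]$ is normal and

$$Z'=\sum_{j\ge1}\Big(\frac{\mathrm{ad}^jZ}{j!}+\frac{\mathrm{ad}^j(B+[D,S])}{(j+1)!}\Big),\qquad \mathrm{ad}\,\Phi=[\Phi,S].$$

The first bound in (6), used $j$ times with loss $\delta/j$, gives for some fixed $p$

$$\|Z'\|_{\kappa-4\delta}\le C\delta^{-p}\|Z\|_\kappa^2,\qquad \|D'-D\|'_{\kappa-4\delta}\le C\delta^{-p}\|Z\|_\kappa .$$

Start from $D=0$ and $\kappa=2$, and take $\delta=2^{-j}/8$ in step $j\ge0$. For small $t$ the scheme converges to a normal $D$ with $\|D-(Z-Z^o)\|_1\le Ct^2$, where $Z$ is the original hopping.

For physical amplitudes each $S$ is anti-Hermitian. In $\Lambda$ every number sector is finite-dimensional, so $H_0+Z$ is unitarily equivalent to $H_0+\sum_{X\subset\Lambda}D_X$. The construction respects gauge transformations, lattice symmetries and complex conjugation.

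*One-carrier terms.* Let $c_x^\dagger=|\sigma\rangle\langle0|_x$ and $\nu_x=c_x^\dagger c_x$. Write

$$D_X=v_X+\sum_{x,y\in X}h_X(x,y)c_x^\dagger c_y+D_X^{(2)},$$

where $v_X$ is a number and $D_X^{(2)}$ annihilates the vacuum and all one-carrier states. The $v_X$ determine $e_n$.

By covariance, $\sum_Xh_X=\sum_r\tau_\phi(r)T_r$, with the flux reversed for holes. Complex conjugation undoes this reversal without changing energies. Hermiticity and rotation by $\pi$ make $\tau_\phi$ real, and conjugation then makes it even in $\phi$.

In a gauge centered in $X$, the amplitudes stay in the polydisc for $|\mathrm{Im}\,\phi|\le1/|X|$. Cauchy's estimate gives $\sum_r|\tau_\phi(r)-\tau_0(r)|\le C\phi^2$. We set $\tau=\tau_0$ and $\mu_*=\mu_0+\sigma(1+\sum_r\tau(r))$. The first-order term of $D$ gives Table I. Restricting to $X\subset\Lambda$ changes the $v_X$ and $h_X$ terms by $O(L)$.

*Remainder.* Call a site *bad* if $m_x\notin\{0,\sigma\}$. Put $\beta_x=m_x(m_x-\sigma)$. It vanishes on other sites, is at least $|m_x|$ on bad ones, and $H_0=\sum\beta_x+\sigma\sum m_x$.

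The Schur test bounds the $O(t^2)$ part of $\pm\sum_XD^{(2)}_X$ by $Ct^2(W+\sum\beta_x)$. Every matrix element of the first-order part involves a bad site. A Schur test with weights $t^{\pm1/2}$ bounds this part by $C(t^{3/2}W+t^{1/2}\sum\beta_x)$.

At the chemical potential (2), the total coefficient of $\sum m_x$ is $O(t)$. So $\sum\beta_x$ dominates all bad-site terms. Bad sites are otherwise static obstacles for the carriers, and they can only raise the lowest energy of $H_-$. This proves the lower bound. The upper bound follows by using states without bad sites. ∎

### B. The lowest band

From now on $t_*=1$, $\ell=\phi^{-1/2}$ and $\Gamma=\ln(1/\phi)/4\pi$, so that $g=n_\phi/\Gamma$. Let $\nabla_j=T_{e_j}-1$ and $\Delta=\sum_j\nabla_j^\dagger\nabla_j$.

Put $z_x=\sqrt{\phi/2}\,(x_1\pm ix_2)$, with the orientation matching $T_r$. We sample LLL states by $(\mathcal S\psi)(x)=\sqrt{n_\phi}\,\langle z_x|\psi\rangle$, and set $P=\mathcal S\mathcal S^\dagger$ and $Q=1-P$. Poisson summation gives $\mathcal S^\dagger\mathcal S=1$ and $V=n_\phi\sum_xb^\dagger(z_x)^2b(z_x)^2$, up to relative errors $O(e^{-c/\phi})$. These errors are suppressed below.

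Fix a small $\eta\in(0,1/4]$. Constants may now depend on $\eta$, except for $C_0$ and the threshold on $\varepsilon$.

**Lemma 4.** *For small $\varepsilon$ and $\phi$:*

*(a) $h+\phi=(1+O(\varepsilon))\Delta+O(\phi^2)$ as quadratic forms, and $\|hP\|\le C\phi^2$.*

*(b) The spectrum of $h$ lies in $[-C\phi^2,C\phi^2]\cup[\phi/3,C]$. The spectral projection onto the first interval is $P+O(\phi)$.*

*(c) For $2\le\xi\le(\eta\phi)^{-1/2}$, the resolvent $G_\xi=(h+\xi^{-2})^{-1}$ obeys*

$$G_\xi(0,0)=\frac{\ln\xi}{2\pi}+O(1),\qquad\|e^{c|x|/\xi}G_\xi\delta_0\|\le C\xi,\qquad\|e^{c|x|/\xi}\nabla G_\xi\delta_0\|^2\le C\ln\xi .$$

*Proof.* (a) We have $h+\phi=-\frac12\sum_r\tau(r)|1-T_r|^2$ and $|1-T_r|^2\le C|r|^2\Delta+C\phi^2|r|^4$. This gives the first claim. For the second, apply $h$ to the Gaussian kernel of $P$ and expand in $r$. Odd orders cancel, the second order gives the Landau energy $\phi$, and the remainder has $\ell^1$ norm $O(\phi^2)$.

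(b) This is the harmonic approximation [20]. By (a), it suffices to show $h+\phi P\ge\phi/2$. Suppose this fails along a sequence $\phi\to0$. Localize to discs of radius $R\ell$, at a cost $C\phi/R^2$, and translate. This gives unit vectors supported in one such disc, with expectation at most $3\phi/4$.

By (a), their rescaled interpolations are bounded in $H^1$. A subsequence converges strongly in $L^2$ and weakly in $H^1$. The zero-field part of the form is a nonnegative Fourier multiplier, hence lower semicontinuous, and the terms containing the vector potential converge. The limit therefore has expectation at most $3/4$ for $(-i\nabla-A)^2-1+P_{\rm LLL}$ at unit field. This operator is at least $1$, a contradiction.

(c) Let $\gamma$ be the Green function at $\phi=0$. Its Fourier transform is analytic for $|\mathrm{Im}\,k|\le c/\xi$ and bounded there by $C/(|k|^2+\xi^{-2})$. Hence $\gamma(0)=(\ln\xi)/2\pi+O(1)$. With the exponential weight, the functions $\gamma$, $|x||\nabla\gamma|$ and $\xi^{-2}|x|^2\gamma$ have norm $O(\xi)$, where $\nabla$ here is the ordinary difference.

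Pairing $r$ with $-r$ shows that $\chi=\delta_0-(h+\xi^{-2})\gamma$ has weighted norm at most $C(\phi\xi+\phi^2\xi^3)\le C/\xi$. Conjugating $h+\xi^{-2}$ with the weight leaves a real part at least $c(\Delta+\xi^{-2})$, as in the Combes-Thomas argument. The identity $G_\xi\delta_0=\gamma+G_\xi\chi$ now gives the first two claims. Testing the conjugated equation with its own solution gives the third. ∎

### C. The contact interaction

The next task is to show that the hard core generates $gV$, with errors that are uniform in the number of carriers. Throughout, $\Psi$ is a hard-core state with finitely many carriers.

**Counting pairs.** Divide the lattice into cells of side $r=2^j$, with occupations $k_c$. Let $k_c^{(i)}$ count the carriers in $c$ other than $i$. For any function $\chi\ge0$,

$$\sum_{i,c}\big\|\chi(k_c^{(i)})^{1/2}\,\nabla_i\Psi\big\|^2_{\text{bonds in }c}\ \ge\ \frac{c}{r^2\ln r}\Big\langle\sum_c\chi(k_c-1)\,k_c(k_c-1)\Big\rangle .\tag{7}$$

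We prove this by a cell argument, as in Ref. [10]. Fix all carriers but $i$. Split a cell with $k=k_c^{(i)}+1\ge2$ dyadically into between $k/8$ and $k/2$ equal squares. In a square that contains another carrier, the wave function has a zero. The discrete Poincaré inequality for $|\Psi|$ then gives an energy of at least $ck/(r^2\ln r)$ per unit norm. At least half of the $k$ carriers share a square with another one, and summing over $i$ gives (7).

Taking $\chi=1$, averaging over shifts of the cells and summing over dyadic $r$ yields

$$\sum_{i\ne j}e^{-c|x_i-x_j|/\xi}\le C\xi^2\ln\xi\;\hat\Delta .\tag{8}$$

**Removing $W$.** A fixed fraction of the kinetic energy would control $W$, but spending it would change $g$. We spend only high momenta, a device known from Ref. [21].

Put $\xi=\phi^{-\eta}$. Fix the positions $Y$ of all carriers but one, whose wave function $\psi$ vanishes on $Y$. Summation along lattice paths bounds its share of $W$ by $C\sum_b\lambda_b|\nabla\psi(b)|^2$. Here $b$ runs over bonds, and $\lambda_b=\sum_{y\in Y}e^{-|b-y|/4}\le C$.

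Split $\psi=hG_\xi\psi+\xi^{-2}G_\xi\psi$. By Lemma 4(a), the first part contributes at most $C\langle h^2G_\xi\rangle$. By Lemma 4(c) and (8), the second parts contribute in total at most $C\xi^{-2}(\ln\xi)^2\langle\hat\Delta\rangle$. For small $\varepsilon$ we may therefore replace $\hat h-\varepsilon W$ by $\hat h^\flat$, where $h^\flat=h-\frac12h^2G_\xi$, at a cost $C\phi^\eta(\hat h+\phi N)$.

As functions of $h$, we have $1/h^\flat=1/h+1/(h+2\xi^{-2})$. Accordingly, define

$$G=(h+\eta\phi)^{-1}+(h+2\xi^{-2})^{-1},\qquad\mathcal T=\Big\langle\sum_i(QG^{-1}Q)_i\Big\rangle .$$

Lemma 4 gives

$$\langle H_-\rangle\ge(1-C_0\eta)\mathcal T-(gs+C\phi^{1+\eta})\langle N\rangle,\qquad\mathcal T\ge c\,\Big\langle\sum_i(Q(\Delta+\phi)Q)_i\Big\rangle .\tag{9}$$

With the weight $w_y(x)=(1+|x-y|/\ell)^{-4}$, it also gives

$$G(y,y)\le(1+3\eta)\Gamma,\qquad\sum_x|G(x,y)|/w_y(x)\le C/\phi .\tag{10}$$

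**The hard core.** Let $c(x)$ now be canonical boson operators, so that the hard-core condition reads $c(x)^2\Psi=0$. Put $p=Pc$, $q=Qc$ and $\mathcal N_y=\sum_xw_y(x)c^\dagger(x)c(x)$. For $K\ge1$ define

$$\theta_y=(1+\mathcal N_y/K)^{-1},\qquad\mathcal E_K=\sum_y\langle p(y)^2\Psi,\theta_y\,p(y)^2\Psi\rangle .$$

Let $\mathcal E_\infty$ be the same sum without $\theta_y$.

**Lemma 5.** *For every hard-core state and every $K\geq1$,*

$$\mathcal E_K\le\big(\sqrt{(1+3\eta)\Gamma}+C\sqrt K\big)^2\,\mathcal T,\qquad\mathcal E_\infty\le C\Gamma\,(\mathcal T+\phi^2\langle N\rangle).\tag{11}$$

*Proof.* For any $F\ge0$, the Cauchy-Schwarz inequality gives

$$p^\dagger(x)F(\mathcal N_y)p(x)\le\frac{C\phi}{w_y(x)}\sum_{x'}w_y(x')\,c^\dagger(x')F(\mathcal N_y)c(x').\tag{12}$$

In particular, $p^\dagger(x)\theta_y^jp(x)\le C\phi K\theta_y^{j-1}/w_y(x)$ for $j=1,2$. By (9), also $\sum_x\|q(x)\Psi\|^2\le C\mathcal T/\phi$.

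Let $u_y=\theta_yp(y)^2\Psi$. The hard-core condition says $p^2\Psi=-pq\Psi-cq\Psi$. Hence

$$\mathcal E_K=-\sum_y\langle u_y,p(y)q(y)\Psi\rangle-\sum_y\langle c^\dagger(y)u_y,q(y)\Psi\rangle .$$

The first sum is at most $C(K\mathcal E_K\mathcal T)^{1/2}$ in modulus. Apply Cauchy-Schwarz with respect to $G$ to the second sum, and commute $c$ through $c^\dagger$. Its squared modulus is at most $\mathcal T$ times

$$\sum_{x,y}G(x,y)\langle c^\dagger(x)u_x,c^\dagger(y)u_y\rangle\le G(0,0)\,\mathcal E_K+\sum_{x,y}|G(x,y)|\,\|c(x)u_y\|^2 .$$

Since $\theta_y$ decreases with $\mathcal N_y$,

$$\|c(x)u_y\|\le\|\theta_yp(x)p(y)^2\Psi\|+\|\theta_yp(y)^2q(x)\Psi\|.$$

By (10) and (12), these two terms contribute at most $CK\mathcal E_K$ and $CK^2\mathcal T$ to the double sum. Altogether,

$$\mathcal E_K\le\big(\sqrt{G(0,0)}+C\sqrt K\big)\sqrt{\mathcal E_K\mathcal T}+CK\mathcal T,$$

which proves the first bound.

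For the second, use (7) with $r\approx\ell$ and $\chi(k)=e^{-(k_0-k)_+}$, where $k_0=C_1\Gamma$. On its left side split $\nabla=\nabla Q+\nabla P$. The kernel of $\nabla P$ is at most $C\phi^{3/2}e^{-|x-y|/\ell}$, and $\chi(k)k'\le\chi(k)k+\chi(k')k'$. So the left side is at most $C\mathcal T+C\phi\langle\sum_c\chi(k_c)k_c\rangle$.

For large $C_1$, the right side of (7) absorbs the terms with $k_c\ge k_0/2$. The other terms have $\chi\le\phi$. Thus

$$\phi\,\Big\langle\sum_{k_c>k_0}k_c^2\Big\rangle\le C\Gamma(\mathcal T+\phi^2\langle N\rangle).\tag{13}$$

Finally, $1\le C\theta_y+1[\mathcal N_y>C_2\Gamma]$ for $K=\Gamma$. The first term is covered by the first bound. By (12), the second contributes at most $C\phi^2\sum_y\langle\mathcal N_y^2\,1[\mathcal N_y>C_2\Gamma]\rangle$. For large $C_2$, cells with $k_c>k_0$ supply at least half of any such $\mathcal N_y$, so (13) applies. ∎

### D. Equation of state

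**Windows.** A one-body contraction $A$ defines a loss channel. Each particle is mapped by $\psi\mapsto A\psi\oplus(1-A^\dagger A)^{1/2}\psi$, and the second summand is traced out.

Take $A=\int_\Omega|z\rangle\langle z|$, where $\Omega$ is a square or disc of diameter $R\geq1$. In correlation functions this replaces $b(z)$ by $b_\Omega(z)=\int_\Omega\langle z|z'\rangle b(z')$. For a state $\Phi$, purified if necessary, put

$$m(z)=\|b(z)^2\Phi\|^2+2\|b(z)\Phi\|^2\le2+3\|b(z)^2\Phi\|^2 .$$

Normal ordering and Cauchy-Schwarz give

$$\|b(z)b(z')\Phi\|^2\le\tfrac12\big(m(z)+m(z')\big).\tag{14}$$

Let $d(z)$ be the distance to $\partial\Omega$, and let $\bar m(z)=\int e^{-|z-z'|^2/4}m(z')$. The reproducing formula then yields

$$\|(b_\Omega(z)^j-1_\Omega(z)b(z)^j)\Phi\|\le Ce^{-d(z)^2/4}\,\bar m(z)^{1/2},\qquad j=1,2.\tag{15}$$

Let $\Lambda'$ be a large square, and suppose $v=\Phi(V)/|\Lambda'|$ is bounded. Put $\bar\nu=\Phi(N_{\Lambda'})/|\Lambda'|$. Average the window over centers in $\Lambda'$, translating each output back to the origin. The average of $\bar m$ is bounded. By (14) and (15), the resulting state $\rho$ obeys, up to errors that vanish as $|\Lambda'|\to\infty$,

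$$\rho(V)\le v|\Omega|+CR,\qquad\rho(N^2)\le CR^4,\qquad|\rho(b^\dagger b(z))-\bar\nu1_\Omega(z)|\le Ce^{-d(z)^2/4}.\tag{16}$$

We use two choices of $\Phi$.

1. Near-minimizers of $V-sN_{\Lambda'}$. They have bounded $v$, because $k(k-1)-2sk\ge-(1+2s)^2/4$ for each coherent-state occupation $k$.
2. Translates of very large Laughlin droplets. The $N$-particle droplet has $V=0$ and occupies $2N-1$ orbitals. Averaging over translates shows that $\bar\nu\ge1/2-o(1)$ can be achieved. In particular, $F_{\Lambda'}(s)\le-s|\Lambda'|/2$.

**Upper bound.** Let $\Omega$ be a square. Replace the components of $\rho$ with $N>R^4$ by the vacuum. This does not raise $V$, and it removes $O(1)$ particles on average. Map each remaining $N$-body component $\Phi$ to the hard-core vector $F\psi$, where

$$\psi=\mathcal S^{\otimes N}\Phi,\qquad F=\prod_i\zeta(x_i)\prod_{i<j}u(x_i-x_j),\qquad u(0)=0 .$$

The cutoff $\zeta$ equals one within $\sqrt R$ magnetic lengths of the window and vanishes beyond $2\sqrt R$, with $|\nabla\zeta|\le C/\ell$. Any missing norm is assigned to the vacuum.

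For each particle,

$$\langle F\psi,hF\psi\rangle=\mathrm{Re}\langle F^2\psi,h\psi\rangle-\tfrac12\sum_{r,x}\tau(r)\,\big(F(x+r)-F(x)\big)^2\,\mathrm{Re}\,\overline{\psi(x)}\,(T_r\psi)(x),\tag{17}$$

with the other coordinates summed. The first term is $O(\phi^2)$.

Fixing one coordinate of $\psi$ multiplies the squared norm by at most $n_\phi$, and a covariant difference multiplies amplitudes by $O(\phi^{1/2})$. The probability that two given particles have separation $x$ is therefore at most $n_\phi$, and it equals

$$\tfrac12n_\phi\langle\mathcal P_{12}\rangle+O(\phi^{3/2}|x|).\tag{18}$$

By (16), all terms involving $1-\zeta$ or $\nabla\zeta$ carry a factor $e^{-cR}$. They are negligible for both choices of $R$ below.

*General filling.* Take $R=\Gamma^{1/20}$ and $u(x)=\min\{1,\ln(1+|x|)/\ln\ell\}$. Then

$$-\tfrac12\sum_{r,x}\tau(r)\big(u(x+r)-u(x)\big)^2=\Gamma^{-1}+O(\Gamma^{-2}).$$

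Moreover $\sum|\nabla u|\le C\ell/\Gamma$, $\sum|x||\nabla u|^2\le C\ell/\Gamma^2$ and $\sum(1-u^2)\le C\ell^2/\Gamma$, with ordinary differences.

Expand (17) and sum over particles. The terms in which a single pair factor is differenced twice give $g\,\Phi(V)$, by (18). Cross terms, deviations of the other factors from one, and $W$ are all $O(N^4\phi/\Gamma^2)=o(g)$. The lost norm is $O(N^2/\Gamma)$.

Now tile $\Lambda$ with magnetic translates of this state, separated by corridors of width $O(\sqrt R\,\ell)$. Hopping between tiles has zero expectation, and their mutual $W$ is exponentially small in $\ell$. Let $\mathcal A=n_\phi L^2$, and let $E_\pm$ be the ground-state energies of $H_\pm$. The first choice of $\Phi$ gives

$$\limsup_{\phi\to0}\limsup_{L\to\infty}\frac{E_+}{g\mathcal A}\le\liminf_\Omega\frac{F_\Omega(s)}{|\Omega|}.\tag{19}$$

*Laughlin filling.* Take the second choice of $\Phi$, with $R=\phi^{-1/16}$ and $u=1-\delta_0$. Now $\rho(V)\le CR$. By (17) and (18), the energy of $\hat h+\varepsilon W$ per tile is at most $C(\phi R+R^8\phi^{3/2})$. The lost norm is $O(R^8\phi)$, and the corridors take a fraction $O(R^{-1/2})$ of the area. Hence

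$$\limsup_{L\to\infty}\frac{E_+}{g\mathcal A}\le-\frac s2+C\phi^{1/32}.\tag{20}$$

**Lower bound.** Map a hard-core state $\Psi$ in $\Lambda$ to an LLL state $\Phi$ by the loss channel with $A=\mathcal S^\dagger/\|\mathcal S\|$. Then $b(z_x)$ acts as $p(x)/\sqrt{n_\phi}$. Thus $\Phi(V)=\mathcal E_\infty/n_\phi$ and $\Phi(N)\ge\langle N\rangle-C\mathcal T/\phi$. Up to $o(\mathcal A)$ particles, $\Phi$ lies in a square of measure $\mathcal A+o(\mathcal A)$. Equation (9) and the second bound in (11) give

$$\langle H_-\rangle\ge\tfrac14\mathcal T+g\,\big[c_1\Phi(V)-s'\Phi(N)\big],\qquad s'=s+O(\phi^{\eta/2}),\tag{21}$$

with $0<c_1\le1$. A ground state has $\langle H_-\rangle\le0$, so its $\langle N\rangle$, $\Phi(V)$ and $\mathcal T/g$ are all $O(\mathcal A)$.

To obtain the sharp constant, we must remove the cutoff $\theta_y$ from the first bound in (11). Take $K=\Gamma^{1/2}$, $J=\Gamma^{1/4}$ and $\chi_y=(1-\mathcal N_y/J)_+$. For a fixed square $\Omega$, apply the window centered at $z_y$ to the image of $\chi_y\Psi$, and assign the missing norm to the vacuum. This is a trial state for $F_\Omega$. Three estimates compare it with $\Psi$.

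- Removing two carriers changes $\chi_y$ by at most $2/J$, and only if $\mathcal N_y<J+2$. The argument for (12) gives $\|[p(x)^2,\chi_y]\Psi\|^2\le C\phi^2w_y(x)^{-2}\langle\mathcal N_y\rangle/J$. The same bound holds at non-lattice points.
- For $x$ in the window, $\chi_y^2\le(1+C_RJ/K)\,\theta_x$.
- For $n(z)=b^\dagger(z)b(z)$, we have $\langle\chi_y\Psi,n(z)\chi_y\Psi\rangle\ge\langle n(z)\rangle-2\,(m(z)\langle\mathcal N_y\rangle/J)^{1/2}$.

Average over $y$, and note that the averages of $\langle\mathcal N_y\rangle$ and $m$ are bounded. With (15) for the boundary terms, we obtain

$$\frac{F_\Omega(s)}{|\Omega|}\le\frac{\mathcal E_K/n_\phi-s\,\Phi(N)}{\mathcal A}+\frac CR+o(1)$$

for each $s\geq 0$, as $L\to\infty$ and then $\phi\to0$. By (11), $\mathcal E_K/n_\phi\le(1+4\eta)\mathcal T/g$. Put $\alpha=(1-C_0\eta)/(1+4\eta)$. Using (9) and letting $R\to\infty$ gives

$$\liminf_{\phi\to0}\liminf_{L\to\infty}\frac{E_-}{g\mathcal A}\ge\alpha\limsup_\Omega\frac{F_\Omega(s/\alpha)}{|\Omega|}.$$

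The functions $F_\Omega/|\Omega|$ are concave and uniformly bounded on compact sets, hence equicontinuous. So we may let $\eta\to0$. Together with (19) and Proposition 3, this shows that $f$ exists and proves (3). Convergence of the filling follows from concavity. This completes the proof of Theorem 1. ∎

### E. Incompressibility

A plateau requires an energy cost that is linear in the density above one half. For fermions on the sphere, such a cost was obtained by particle loss in Ref. [14]. We derive the bosonic bound from the spectator formalism of Seidel and Tang [13].

Extract a contact pair from an LLL state $\Psi$, and keep its center of mass as a *tag* with Bargmann coordinate $z_{\rm t}$. The resulting amplitude $\Psi^\sharp$ has $\|\Psi^\sharp\|^2=\langle V\rangle$. Let $\mathsf N_i$ be the number operator of the relative oscillator $(\sqrt2z_i-z_{\rm t})/\sqrt3$ of spectator $i$, and put

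$$M_i=2(-\tfrac12)^{\mathsf N_i}+\tfrac43\,1[\mathsf N_i=1].$$

Let $V$ act on the spectators. We quote two statements from Ref. [13].

- If $V\Psi=E\Psi$, then $(1+\sum_iM_i+V)\Psi^\sharp=E\Psi^\sharp$ (their Eqs. (12), (20) and (23)).
- On the whole tag-spectator space, for any number of spectators (their Eqs. (24) and (29)),

$$1+\sum_iM_i+\tfrac{131}{500}V\ge\tfrac3{250}.\tag{22}$$

**Lemma 6.** *Let $\mathcal L$ be the angular momentum. There is $s_0>0$ such that, for $0<\omega\le s\le s_0$, the ground states of $\mathcal K=V-sN+\omega\mathcal L$ have $V=0$.*

*Proof. Step 1: localizing (22).* Each coherent-state occupation is at most $1+V$. The operator $(3/4)^{\mathsf N_i}$ is a positive Gaussian mixture of products of coherent projectors, so $\sum_i(3/4)^{\mathsf N_i}\le C(1+V)$. For a small $\epsilon_0>0$, the operator $M'=M-\epsilon_0(3/4)^{\mathsf N}$ therefore obeys

$$1+\sum_iM_i'+\tfrac3{10}V\ge\tfrac1{200}.\tag{23}$$

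Let $l_z$ be the orbital index about the point $z$, and take $0<q_1,q_2<1$. Measure the tag with Kraus operators $q_2^{l_z}$ and measure $2(1-q_2^2)\,d^2z/\pi$. Given the outcome $z$, apply to the spectators the loss channel with $A=q_1^{l_z}$. We evaluate (23) on the output.

The interaction becomes exactly

$$V_z=\int\gamma_z(z')\,b^\dagger(z')^2b(z')^2,\qquad\gamma_z(z')=q_1^{-2}e^{-2(q_1^{-2}-1)|z'-z|^2}.$$

For coherent states at separation $d$, the expectation of $x^{\mathsf N}$ is $e^{-k|d|^2}$ with $k=\frac23(1-x)$. Put $a_1=1-q_1^2$, $a_2=2(1-q_2^2)$ and $\Sigma=a_1+a_2+k(q_1-q_2)^2$. A Gaussian integral over $z$ turns this expectation into

$$\frac{a_2}{\Sigma}\,e^{-k'|d|^2},\qquad k'=a_1+kq_1^2-\frac{(a_1+kq_1(q_1-q_2))^2}{\Sigma}.$$

As $q_1\to1$ and then $q_2\to1$, the prefactor tends to one and $k'\to k$, locally uniformly in complex $x$. Note also that $1[\mathsf N=1]=\partial_xx^{\mathsf N}|_{x=0}$.

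We can thus fix $q_1,q_2$ so that the image of $M$ differs from $M$ by at most $\frac12\epsilon_0(2/3)^{\mathsf N}$, while the image of $(3/4)^{\mathsf N}$ is at least $\frac12(2/3)^{\mathsf N}$. Then the image of $M'$ is at most $M$. We also arrange $\frac3{10}\gamma_z\le\frac12$. Consequently,

$$1+\sum_iM_i+\tfrac3{10}\int2(1-q_2^2)\,q_2^{2l_z}\otimes V_z\ \ge\ \tfrac1{200}.\tag{24}$$

*Step 2: controlling the local energy.* Let $E_0$ be the ground-state energy of $\mathcal K$. We claim that, uniformly in $z$ and $\omega$,

$$\tfrac3{10}V_z\le\mathcal K-E_0+C\sqrt s .\tag{25}$$

Let $\Psi$ be a ground state of the confining Hamiltonian $\mathcal K'=\mathcal K-\frac3{10}V_z$. Its interaction has weight $u=1-\frac3{10}\gamma_z\in[\frac12,1]$. Removing a particle cannot lower the energy, so $\langle b^\dagger(z')[\mathcal K',b(z')]\rangle\ge0$.

Integrate this against $\kappa(z')=(1+\delta^2|z'-z|^2)^{-2}$. Define $e_\kappa=\int\kappa\|b^2\Psi\|^2$, $n_\kappa=\int\kappa\|b\Psi\|^2$ and $b_\kappa(z')=\int\langle z'|z''\rangle\kappa(z'')b(z'')$. After integration by parts, the trap term is the integral of the density against $\omega[(|z'|^2-1)\kappa-\frac12z'\cdot\nabla\kappa]$. This weight is at least $-2\omega\kappa$ for small $\delta$. Hence

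$$2\,\mathrm{Re}\int u\,\langle b\,b_\kappa\Psi,\,b^2\Psi\rangle\le3s\,n_\kappa .$$

Expand $\kappa(z'')$ about $z'$, using $|\nabla^j\kappa|\le C\delta^j\kappa$.

- The constant term contributes at least $e_\kappa$.
- The linear term contains $b\,b_1$, where $b_1$ annihilates the first excited orbital about $z'$. This product annihilates a pair of zero relative angular momentum. It is therefore an integral of $b^2$ against a kernel with Gaussian decay, and it contributes $O(\delta)e_\kappa$.
- By (14), the remainder is at most $C\delta^2e_\kappa^{1/2}(e_\kappa+n_\kappa)^{1/2}$.

Since $n_\kappa\le e_\kappa+C\delta^{-2}$, we find $e_\kappa\le C(\delta^4+s)\delta^{-2}$ for small $\delta$ and $s$. Take $\delta=s^{1/4}$. Then $\langle V_z\rangle\le Ce_\kappa\le C\sqrt s$, so $\mathcal K'\ge E_0-C\sqrt s$. This is (25).

*Step 3.* Equations (24) and (25) give, with $\mathcal K$ acting on the spectators,

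$$1+\sum_iM_i+\mathcal K-E_0\ge\tfrac1{200}-C\sqrt s .$$

Take a ground state $\Psi$ of $\mathcal K$ that is a joint eigenvector of $V$, $N$ and $\mathcal L$. On $\Psi^\sharp$, the left side acts as $2s-\omega\mathcal L_{\rm tag}\le2s$. For small $s$ this forces $\Psi^\sharp=0$. ∎

*Proof of Theorem 2.* Zero modes of $V$ are divisible by $\prod_{i<j}(z_i-z_j)^2$, so they have $\mathcal L\ge N(N-1)$. Lemma 6 therefore gives

$$V-s_0N+\omega\mathcal L\ge-\frac{(s_0+\omega)^2}{4\omega}.$$

Evaluate this in the state (16) for a disc $\Omega$, with $\omega=s_0/|\Omega|$. There $\rho(\mathcal L)\le\bar\nu|\Omega|^2/2+CR^3$. Letting $R\to\infty$ yields $v-\frac{s_0}2\bar\nu\ge-\frac{s_0}4$, so $f(s_0/2)\ge-s_0/4$. Since $f$ is concave, $f(0)=0$ and $f(s)\le-s/2$, we conclude that $f(s)=-s/2$ on $[0,s_0/2]$.

Now fix $\eta$, and put $s_1=c_1s_0/4$ and $a=\min(\eta/2,1/32)$. For $s\le s_1$, the bracket in (21) is at least $-s'\mathcal A/2-o(\mathcal A)$. With (20) and Proposition 3,

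$$\Big|\frac{e(\mu,\phi)-e_n+\mu n}{g\,n_\phi}+\frac s2\Big|\le C\phi^a\qquad(0\le s\le s_1).\tag{26}$$

By concavity, the derivatives at $s$ lie between the slopes of the chords to $0$ and to $s_1$. This proves (4). ∎

### F. Hall conductivity

The Středa formula [22] expresses the Hall conductance as $(e^2/h)\,\partial n_b/\partial n_\phi$ at fixed $\mu$. The plateau is narrower than the shift of the lobe edge caused by an order-one relative change of flux. Evaluating the response at fixed $\mu$ thus needs the power-law precision of (4).

**Corollary 7.** *Fix $s\in(0,s_1)$, choose $\mu$ by (2) at flux $\phi$, and let $\phi'=\phi(1+\phi^{a/2})$. Then*

$$\frac{n_b(\mu,\phi')-n_b(\mu,\phi)}{n_{\phi'}-n_\phi}=\frac\sigma2+O(\phi^{a/2}).$$

*Proof.* At flux $\phi'$, the same $\mu$ corresponds to $s+O(\phi^{a/2}\ln(1/\phi))$. So (4) applies at both fluxes, and we subtract. ∎

The proof also identifies the correlations on the plateau. Equation (21) holds for each bad-site sector of the dressed ground state. Comparing it with (20) gives $\mathcal T\le C\phi^ag\mathcal A$. By (9) and (11), all but a fraction $O(\phi^a)$ of the carriers lie in the lowest Landau level, and their contact energy $\Phi(V)$ per flux quantum is $O(\phi^a)$. Vanishing contact energy at half filling is the defining property of the bosonic Laughlin liquid. For holes, the orbitals have the opposite chirality.

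## IV. Conclusions and Outlook

We have shown that weak flux produces the same quantum Hall staircase on both sides of every Mott lobe, at finite $U/t$ and in the thermodynamic limit. The lobe index, the interaction strength and the carrier type enter only through $\mu_*$ and $t_*$. The staircase begins with a Laughlin plateau whose Středa response is reversed for holes. This establishes, in the small-flux regime, the density and Hall signatures found numerically in Ref. [7] and the sign change predicted in Ref. [6].

The results are asymptotic, and we have not estimated the thresholds on $\phi$ and $t/U$. They do not cover $\phi=\pi/3$, where the simulations were done. We have not proved exact flatness at fixed flux, a neutral spectral gap, or a value of the topological entanglement entropy. These would require a stability theory for the bosonic Laughlin gap under many-body perturbations. The existence of plateaux at hole filling $1$ and $2$ is now reduced to a question about the single function $f$. A linear piece of slope $-1$ would give a plateau at the Moore-Read filling on both sides of every lobe.
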